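\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE The generalized sine kernel on the real axis\\[4pt]
and a multiplicative commutator}

\vspace{1cm}
\parbox{12.5cm}{\small A short proof is given of Slavnov's large $x$
formulas for the Fredholm determinant and the resolvent of the
generalized sine kernel on the real axis. An algebraic identity splits
the operator into a multiplicative commutator and a factor built from
two Hankel operators. One trace then gives the whole leading exponent,
constant term included, and residues give the corrections. The decay
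condition needed for an unbounded phase function is made explicit.}

\vspace{16pt}
Keywords: Fredholm determinant, generalized sine kernel, Hankel operator
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Gap probabilities of random matrices and correlation functions of free
fermions are expressed through Fredholm determinants of the sine kernel
and its deformations \cite{JMMS,IIKS}. At finite temperature the
operator $I+\gamma V$ acts on the whole real axis, and one meets the
generalized sine kernel
\begin{equation}\label{V}
 V(\lambda,\mu)=\frac{\sqrt{F(\lambda)}\sqrt{F(\mu)}}{2\pi i(\lambda-\mu)}
 \bigl[e_+(\lambda)e_-(\mu)-e_-(\lambda)e_+(\mu)\bigr],\qquad
 e_\pm(\lambda)=e^{\pm(ix\lambda+g(\lambda))/2}.
\end{equation}
Slavnov \cite{S} found the resolvent and the determinant of this operator
as $x\to+\infty$, together with the exponentially small terms produced by
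the zeros of $1+\gamma F$ in a strip. He substitutes an ansatz for the
resolvent into a differential identity and integrates over $x$. The
integration constant is taken from the Riemann--Hilbert analysis of
\cite{KKMST}. An induction over pairs of zeros then turns the answer into
a sum over contours.

Other approaches cover parts of this result. Gamayun and Zhuravlev
\cite{GZ} obtained the analogous determinant formulas on the circle for
$g=0$. They deform the kernel so that its $2\times2$ Riemann--Hilbert
problem can be solved, and integrate a variational formula. A
Riemann--Hilbert proof of the leading term for more general phases, in a
strip free of zeros, is given in \cite{LZWQ}. For $g=0$ one can also start
from the Geronimo--Case--Borodin--Okounkov identity \cite{GC,BO,BW} in the
Wiener--Hopf form of Basor and Chen \cite{BC}; see also \cite{Bot,Buf}.
The argument of \cite{BC} is short, but it quotes separate evaluations of
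the linear and the constant terms of the exponent. It also uses the fact
that the sine kernel is an orthogonal projection, which is lost for
general $g$.

The proof given here uses no matrix Riemann--Hilbert problem and no
previously known asymptotics. Its main step is the three-line computation
\eqref{key}. This shows that, after a cut-off, the determinant is that of
\[
 NG\,(I-Q)\,N^{-1}G^{-1},
\]
where $N$ and $G$ are explicit exponentials and $Q$ reduces to a product
of two Hankel operators. The dependence on $x$, the dependence on $g$ and
the constant all come from the single commutator $NGN^{-1}G^{-1}$. The
resolvent is not needed for this. The sum over contours follows from one
integration by parts.

Several ingredients are borrowed. The determinant of a commutator is given
by the Helton--Howe--Pincus formula \cite{HH}, whose short proof we
include; its use for Szeg\H{o} constants goes back to \cite{W,BH}. Our
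commutator plays the role of the deformed kernel of \cite{GZ}. For $g=0$
the exact identity \eqref{exact} is that of \cite{BC}. The relation
\eqref{aG} and the final expansion in Cauchy determinants are as in
\cite{S}, and are proved again below.

Section~\ref{s2} states the theorems and compares the hypotheses with
those of \cite{S}. Section~\ref{s3} collects the estimates. The three
theorems are proved in sections~\ref{s4}--\ref{s6}. Section~\ref{s7} gives
two examples which explain the hypotheses.

\section{Notation and main theorems}\label{s2}

We write
\[
 \theta=\gamma F,\qquad \phi=1+\theta,\qquad \eta=ix\lambda+g,\qquad
 E=e_+^2=e^{\eta}.
\]
In the strip $|\Im\lambda|<a$ let $g$ be holomorphic, and let $F$ be
meromorphic with finitely many poles, none of them real. We assume that
$\phi$ has no zeros and zero winding number on $\R$. We also assume that
its zeros in the strip are simple and finite in number, and denote them by
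$s^\pm_1,\dots,s^\pm_{n_\pm}$, where $\pm\Im s_j^\pm>0$. All this holds in
the small $\gamma$ regime of \cite{S}. The decay condition is
\begin{equation}\label{D}
 Fe^{\pm g}\to0\ \text{ as }|\Re\lambda|\to\infty\text{ uniformly in the strip},
 \qquad Fe^{\pm g},\ Fg'\in L^1(\R).
\end{equation}

{\sl Remark.} If $\Re g$ is bounded, \eqref{D} says that $F\to0$ in the
strip and that the integral $\tr V=\frac1{2\pi i}\int F(ix+g')$ converges
absolutely. This is the hypothesis of \cite{S}. For unbounded $\Re g$, the
paper \cite{S} states only this condition on $F$ and $g=o(\lambda)$, but its
proof shifts contours in integrals containing $Fe^{\pm g}$. Some condition
on these products is unavoidable: without one, Theorem~\ref{T2} is false
(section~\ref{ex1}). We do not need $g=o(\lambda)$.

\medskip
Let
\begin{equation}\label{alpha}
 \nu=-\frac{1}{2\pi i}\log\phi,\quad \nu(\pm\infty)=0,\qquad
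 \alpha(\lambda)=\exp\int_\R\frac{\nu(\mu)\,d\mu}{\mu-\lambda}.
\end{equation}
The restrictions $\alpha_\pm$ of $\alpha$ to the half-planes
$\pm\Im\lambda>0$ satisfy $\alpha_-=\phi\,\alpha_+$ on $\R$. This relation
continues both of them meromorphically to the strip. Put
\begin{equation}\label{cA}
 c_k^\pm=-\frac{\alpha_\pm^{\mp2}(s_k^\pm)\,e_\pm^2(s_k^\pm)}{\gamma F'(s_k^\pm)},
 \qquad A^\pm_{jk}=\frac{c_k^\pm}{s_j^\mp-s_k^\pm},\qquad A=A^-A^+ .
\end{equation}

Take $J\subset\{1,\dots,n_+\}$ and $K\subset\{1,\dots,n_-\}$ with $|J|=|K|$.
Let $\Gamma_{J;K}$ be a simple contour obtained by deforming a bounded part
of $\R$ inside the strip. The deformation crosses once each of the points
$s_j^+$, $j\in J$, and $s_k^-$, $k\in K$, and it crosses no other zero or
pole of $\phi$. In particular $\Gamma_{\emptyset;\emptyset}=\R$. Since
$|J|=|K|$, the function $\nu$ has a continuous branch on such a contour
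$\cC$ vanishing at both ends. Define
\begin{equation}\label{AC}
 \cA_\cC=-\int_\cC(ix+g'(\lambda))\,\nu(\lambda)\,d\lambda
 +\int_\cC\!\int_\cC\frac{\nu(\lambda)\nu(\mu)}{(\lambda-\mu_+)^2}\,d\lambda\,d\mu,
\end{equation}
where $\mu_+$ runs just to the left of $\cC$. Let $\alpha^\cC$ be given by
\eqref{alpha} with $\cC$ in place of $\R$, and let $\alpha^\cC_+$,
$\alpha^\cC_-$ be its values to the left and to the right of $\cC$. The
integral over $\mu$ in \eqref{AC} is $(\log\alpha_-^\cC)'(\lambda)$, so
\begin{equation}\label{AC2}
 \cA_\cC=-\int_\cC\nu\,\bigl(\eta-\log\alpha_-^\cC\bigr)'\,d\lambda .
\end{equation}

The following are Theorems 2.1--2.3 of \cite{S}.

\begin{thm}\label{T1}
For large $x$ the resolvent $R=(I+\gamma V)^{-1}V$ has the kernel
\begin{equation}\label{R}
 R(\lambda,\mu)=\frac{\sqrt{F(\lambda)}\sqrt{F(\mu)}}{2\pi i(\lambda-\mu)}
 \bigl[f_+(\lambda)f_-(\mu)-f_-(\lambda)f_+(\mu)\bigr],
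\end{equation}
where, for every $b<a$ and uniformly in $\lambda\in\R$,
\begin{equation}\label{f}
 f_\pm=\alpha_\mp^{\mp1}e_\pm\Biggl[1+\sum_{j=1}^{n_\mp}
 \frac{D_j^\pm c_j^\mp}{\lambda-s_j^\mp}+O(e^{-bx})\Biggr]
 +\alpha_\pm^{\pm1}e_\mp\Biggl[\sum_{j=1}^{n_\pm}
 \frac{C_j^\pm c_j^\pm}{\lambda-s_j^\pm}+O(e^{-bx})\Biggr].
\end{equation}
The vectors $C^\pm$, $D^\pm$ are determined by
\begin{equation}\label{CD}
 C^\pm=(1,\dots,1)^T+A^\mp D^\pm,\qquad D^\pm=A^\pm C^\pm .
\end{equation}
One may take $b=a$ in \eqref{f} if contours can be moved to the edges of
the strip, in the sense that for some $1\le r<\infty$
\begin{equation}\label{edge}
 \limsup_{b\uparrow a}\|Fe^{\pm g}/\phi\|_{L^r(\R\pm ib)}<\infty .
\end{equation}
\end{thm}

{\sl Remark.} In \cite{S} the remainder of $f_\pm$ is written as
$O(e^{-ax})$, and the contours are moved to the edges without comment.
Section~\ref{ex2} shows that this step needs a condition such as
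\eqref{edge}. The factors $e_\pm$ in front of our remainders are bounded
when $\Re g$ is bounded. The products $\sqrt F e_\pm$, which are what
enters \eqref{R}, are always bounded. Condition \eqref{edge} is not assumed
in the next two theorems.

\begin{thm}\label{T2}
As $x\to+\infty$,
\begin{equation}\label{det1}
 \det(I+\gamma V)=e^{\cA_\R}\det(I-A)\,\bigl(1+O(e^{-ax})\bigr).
\end{equation}
\end{thm}

\begin{thm}\label{T3}
As $x\to+\infty$,
\begin{equation}\label{det2}
 \det(I+\gamma V)=\Biggl(\,\sum_{|J|=|K|}e^{\cA_{\Gamma_{J;K}}}\Biggr)
 \bigl(1+O(e^{-ax})\bigr).
\end{equation}
\end{thm}

We denote the trace and Hilbert--Schmidt norms by $\|\cdot\|_1$ and
$\|\cdot\|_2$. Besides the algebraic rules for determinants we use the
following facts \cite[Chs.~3, 9]{Sim}. The function $\det(I+M)$ is
Lipschitz on bounded subsets of the trace class. For a continuous
Hilbert--Schmidt kernel with integrable diagonal, the Fredholm series sums
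to $\det_2(I+M)\exp\int M(\lambda,\lambda)\,d\lambda$. This is the meaning
of $\det(I+\gamma V)$, and it agrees with the operator determinant when $M$
is of trace class. Finally, $\det_2(I+M)$ is continuous in $\|\cdot\|_2$ and
is nonzero exactly when $I+M$ is invertible.

\section{Estimates for two Hankel operators}\label{s3}

Let $\cH^2_\pm$ and $\cH^\infty_\pm$ be the Hardy spaces of the half-planes
$\pm\Im\lambda>0$. The orthogonal projections of $L^2(\R)$ onto $\cH^2_\pm$
are
\[
 (P_\pm f)(\lambda)=\pm\frac1{2\pi i}\int_\R\frac{f(\mu)\,d\mu}{\mu-\lambda},
 \qquad \pm\Im\lambda>0,\qquad\qquad P_++P_-=I .
\]
In operator products a function stands for multiplication by that function.
The Sobolev space $W=\{f:\ f,f'\in L^2(\R)\}$ is a Banach algebra on which
$P_\pm$ are continuous. For $f\in W$ the function $P_\pm f$ is continuous in
its closed half-plane and vanishes at infinity. Fix $\delta\in(0,a/2]$ such
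that $\phi$ has no zeros or poles in $|\Im\lambda|\le\delta$.

We first record what \eqref{D} implies. These properties are evident for
rapidly decaying data, such as those in the applications of \cite{S}.

\begin{lemma}\label{L1}
The functions $Fe^{g}$, $Fe^{-g}$ and $F$ belong to $W$. For $0<b<a$ they
belong to $L^{a/(a-b)}$ near infinity on the lines $\R\pm ib$. The kernel
$V$ is Hilbert--Schmidt.
\end{lemma}

\begin{proof}
Since $2|F|\le|Fe^g|+|Fe^{-g}|$, it suffices to consider $f=Fe^{\pm g}$. The
claim about lines is a three-lines argument, which we give for $\R+ib$. Put
$m(t)=|f(t)|+e^{-|t|}$. Let $v$ be the Poisson integral in $0<\Im\lambda<a$
with boundary values $\log m$ on $\R$ and $0$ on $\R+ia$. In the two
half-strips where $|\Re\lambda|$ is large, $\log|f|-v$ is subharmonic, is
bounded above on the boundary, and grows at most linearly. By the
Phragm\'en--Lindel\"of principle it is bounded above there. On $\R+ib$ we
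have $v=(1-b/a)\,k*\log m$ with a probability density $k$. Jensen's
inequality gives $|f|^{a/(a-b)}\le{\rm const}\cdot k*m$, which is integrable.

In particular $f$ is square integrable on $\R$ and on $\R\pm i\delta$, so
Cauchy's formula for $f'$ gives $f\in W$. For real $\lambda$ the function
$V(\lambda,\mu)^2$ is holomorphic in $|\Im\mu|\le\delta$, and there
\[
 |\lambda-\mu|^2\,|V(\lambda,\mu)|^2\le
 {\rm const}(x)\,\bigl(|Fe^g|+|Fe^{-g}|\bigr)(\lambda).
\]
By the maximum principle in the disc $|\mu-\lambda|\le\delta$ we may replace
$|\lambda-\mu|$ by $\max(\delta,|\lambda-\mu|)$. Hence $V\in L^2(\R^2)$.
\end{proof}

From now on the uniform decay in \eqref{D} is used only in closed
substrips. By the lemma, $u=\log\phi$ lies in $W$, and
$\log\alpha_\pm=\mp P_\pm u$. Thus $\alpha_\pm-1$ and $\alpha_\pm^{-1}-1$ lie
in $W\cap\cH^2_\pm$. We introduce the symbols and the Hankel operators
\begin{equation}\label{rho}
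 \rho_\pm=\theta\Bigl(\frac{E}{\alpha_+\alpha_-}\Bigr)^{\pm1}
 =\frac\theta\phi\,\alpha_\pm^{\mp2}e_\pm^2,\qquad
 H_\pm f=P_\mp(\rho_\pm f),
\end{equation}
where $f\in\cH^2_\pm$ or $f\in\cH^\infty_\pm$. In $0\le\pm\Im\lambda<a$ the
only singularities of $\rho_\pm$ are simple poles at $s_j^\pm$, with residues
$c_j^\pm=O(e^{-\delta x})$.

\begin{lemma}\label{L2}
Write $H_\pm=B_\pm+Z_\pm$, where
$B_\pm f=\sum_j c_j^\pm f(s_j^\pm)/(\lambda-s_j^\pm)$. For every $b\in(0,a)$,
\[
 \|Z_\pm\|_{\cH^2_\pm\to\cH^2_\mp}=O(e^{-bx}),\qquad
 \|Z_\pm\|_2=O(e^{-ax/2}),\qquad
 \|Z_\pm\|_{\cH^\infty_\pm\to\cH^\infty_\mp}=O(e^{-bx}).
\]
Under \eqref{edge} the last estimate holds with $b=a$.
\end{lemma}

\begin{proof}
The two signs are symmetric, so take the upper one. Write
\begin{equation}\label{sigma}
 \rho_+(\lambda)=\sum_j\frac{c_j^+e^{ix(\lambda-s_j^+)}}{\lambda-s_j^+}
 +e^{ix\lambda}\sigma(\lambda).
\end{equation}
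The function $\sigma$ does not depend on $x$. It is holomorphic and bounded
in $0\le\Im\lambda\le b$, and it lies in $L^{a/(a-b)}(\R+ib)$. For $\Im s>0$
we have $(e^{ix(\lambda-s)}f(\lambda)-f(s))/(\lambda-s)\in\cH^2_+$, so the sum
in \eqref{sigma} contributes $B_+f$. Shifting the contour in the other term
gives
\[
 (Z_+f)(\lambda)=\frac1{2\pi i}\int_{\R+ib}
 \frac{e^{ixz}\sigma(z)f(z)}{\lambda-z}\,dz,\qquad\Im\lambda\le0,
\]
where $|e^{ixz}|=e^{-bx}$. Restriction from $\cH^2_+$ to $\R+ib$ is an $L^2$
contraction, and so is the Cauchy integral from $\R+ib$ to $\R$. This gives
the first estimate. For $b=a/2$ the kernel $\sigma(z)/(\lambda-z)$ is square
integrable on $\R\times(\R+ib)$, which gives the second. The third is
H\"older's inequality. Under \eqref{edge}, $\sigma$ is the sum of a function
bounded in $L^r(\R+ib)$ and a function bounded in $L^2(\R+ib)$ as
$b\uparrow a$. The constant in H\"older's inequality then stays bounded, and
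we let $b\to a$.
\end{proof}

\section{Asymptotics of the resolvent}\label{s4}

\begin{proof}[Proof of Theorem~\ref{T1}]
For large $x$ the operator $I+\gamma V$ is invertible by Theorem~\ref{T2},
whose proof does not use this section. We recall the standard formula for
integrable operators \cite{IIKS}: if $\sqrt F e_\pm\in L^2$ and $I+\gamma V$
is invertible, then \eqref{R} holds with
$\sqrt Ff_\pm=(I+\gamma V)^{-1}(\sqrt Fe_\pm)$. By \eqref{V}, the equation
$(I+\gamma V)\sqrt Ff=\sqrt F(\kappa_+e_++\kappa_-e_-)$, with constants
$\kappa_\pm$, reads
\begin{equation}\label{inteq}
 \phi f-e_-P_-(\theta e_+f)-e_+P_+(\theta e_-f)=\kappa_+e_++\kappa_-e_- .
\end{equation}
By Lemma~\ref{L2} the norms of $H_\pm$ on $\cH^\infty_\pm$ tend to zero. Hence
the system
\begin{equation}\label{pq}
 p=\kappa_++H_-q,\qquad q=\kappa_-+H_+p
\end{equation}
has a solution $p\in\cH^\infty_+$, $q\in\cH^\infty_-$, bounded uniformly for
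large $x$. We claim that
\begin{equation}\label{fpq}
 f=\alpha_-^{-1}e_+\,p+\alpha_+e_-\,q
\end{equation}
solves \eqref{inteq} exactly. From $\alpha_-=\phi\alpha_+$ and \eqref{rho},
\[
 \theta e_+f=\alpha_-q-\alpha_+(q-\rho_+p),\qquad
 \theta e_-f=\alpha_+^{-1}p-\alpha_-^{-1}(p-\rho_-q).
\]
By \eqref{pq}, $q\in\kappa_-+\cH^2_-$ and $q-\rho_+p\in\kappa_-+\cH^2_+$.
Therefore $P_-(\theta e_+f)=\alpha_-q-\kappa_-$. In the same way
$P_+(\theta e_-f)=\alpha_+^{-1}p-\kappa_+$. Since
$\phi f=\alpha_+^{-1}e_+p+\alpha_-e_-q$, the claim follows. Also
$\sqrt Ff\in L^2$ by \eqref{D}.

Replacing $H_\pm$ by $B_\pm$ in \eqref{pq} makes a uniform error
$O(e^{-bx})$. Evaluation at the zeros then gives
\[
 p(s_j^+)=\kappa_++\sum_kA^-_{jk}\,q(s_k^-)+O(e^{-bx}),\qquad
 q(s_j^-)=\kappa_-+\sum_kA^+_{jk}\,p(s_k^+)+O(e^{-bx}).
\]
For $(\kappa_+,\kappa_-)=(1,0)$ and $(0,1)$ these are the systems \eqref{CD}
up to $O(e^{-bx})$. Since $A^\pm\to0$, the values $p(s_j^+)$, $q(s_j^-)$
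differ by $O(e^{-bx})$ from $C_j^+$, $D_j^+$ in the first case and from
$D_j^-$, $C_j^-$ in the second. Now \eqref{pq} and \eqref{fpq} give \eqref{f}.
\end{proof}

\section{The first formula for the determinant}\label{s5}

We need two elementary facts about traces.

(a) If $v\in C_c^\infty(\R)$ and $f$ is smooth and bounded, then $v[P_+,f]$ is
of trace class and
\begin{equation}\label{trace}
 \tr v[P_+,f]=\frac1{2\pi i}\int_\R vf'\,d\lambda .
\end{equation}
Indeed, its kernel
$k(\lambda,\mu)=v(\lambda)\frac{f(\mu)-f(\lambda)}{2\pi i(\mu-\lambda)}$ is
smooth, vanishes for $\lambda$ outside a finite interval, and has
$\partial_\lambda k\in L^2(\R^2)$. So $k$ is the product of two
Hilbert--Schmidt operators, namely indefinite integration on that interval
and $\partial_\lambda k$. The trace of this product is
$\int k(\lambda,\lambda)\,d\lambda$.

(b) If $X$, $Y$ are bounded and $[Y,X]$ is of trace class, then \cite{HH}
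\begin{equation}\label{HHP}
 \det\bigl(e^Ye^Xe^{-Y}e^{-X}\bigr)=e^{\tr[Y,X]} .
\end{equation}
To see this, put $\tilde X=e^YXe^{-Y}$. Then
$\tilde X-X=\int_0^1e^{sY}[Y,X]e^{-sY}ds$ is of trace class, with trace
$\tr[Y,X]$. For $M(t)=e^{t\tilde X}e^{-tX}$ we have
$M'M^{-1}=e^{t\tilde X}(\tilde X-X)e^{-t\tilde X}$. Hence $M(t)-I$ is of trace
class and $(\log\det M)'=\tr[Y,X]$, which gives \eqref{HHP} at $t=1$.

The next identity is exact and needs no analyticity. Its hypotheses hold in
our setting by \eqref{D} and Lemma~\ref{L1}.

\begin{prop}\label{P}
Let $\theta$ and $\eta$ be smooth on $\R$, with $\theta,\theta e^{\pm\eta}\in W$
and $\theta\eta'\in L^1$. Suppose that $1+\theta$ has no zeros and zero winding
number, and that $V$ is Hilbert--Schmidt. Then
\begin{equation}\label{exact}
 \det(I+\gamma V)=e^{\cA_\R}\,{\det}_{\cH^2_+}(I-H_-H_+).
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\theta$ vanishes outside a finite interval. Then so does
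$u=\log\phi$, and neither side of \eqref{exact} depends on $\eta$ outside
this interval. We may therefore assume that $\eta$ is bounded. This is what
allows $ix\lambda$ and $g$ to be treated together. The operator
\[
 T=I+\theta\,(P_+-EP_+E^{-1})=I+\theta[P_+,E]E^{-1}
\]
differs from $I$ by the kernel
$\theta(\lambda)\frac{E(\lambda)/E(\mu)-1}{2\pi i(\lambda-\mu)}$. This kernel is of
trace class by (a), and it has the same Fredholm series as $\gamma V$. Thus
$\det(I+\gamma V)=\det T$.

Define the bounded operators
\[
 X=\eta-\log\alpha_-,\qquad Y=uP_+-\log\alpha_-,\qquad
 G=e^X=E/\alpha_-,\qquad N=e^Y .
\]
On $\cH^2_\pm$ the operator $Y$ is multiplication by $-\log\alpha_\pm$, which
preserves this space. Hence $N$ commutes with $P_\pm$, and
\[
 N=\alpha_+^{-1}P_++\alpha_-^{-1}P_-=\alpha_-^{-1}(I+\theta P_+),\qquad
 N^{-1}=\alpha_+P_++\alpha_-P_-=\alpha_+(I+\theta P_-).
\]
In particular $\alpha_-^{-1}TE=NE-\theta GP_+$. By \eqref{rho} we have
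$\theta G=\alpha_+\rho_+$ and $\theta\alpha_+=G\rho_-$. Therefore
\begin{equation}\label{key}
\begin{aligned}
 \alpha_-^{-1}TEN&=NEN-\rho_+P_+=N\bigl(EN-N^{-1}\rho_+P_+\bigr)\\
 &=N\bigl(G+\theta GP_+-\alpha_+\rho_+P_+-\theta\alpha_+P_-\rho_+P_+\bigr)\\
 &=NG\,(I-Q),\qquad\qquad Q=\rho_-P_-\rho_+P_+ .
\end{aligned}
\end{equation}
Since $E=\alpha_-G$, this says that
\[
 \alpha_-^{-1}T\alpha_-=\bigl(NGN^{-1}G^{-1}\bigr)\cdot(GN)(I-Q)(GN)^{-1}.
\]
Both $Q=-\rho_-[P_+,\rho_+]P_+$ and $[Y,X]=u[P_+,X]$ are of trace class by (a).
So (b) gives $\det T=e^{\tr[Y,X]}\det(I-Q)$. By \eqref{trace} and \eqref{AC2},
\[
 \tr[Y,X]=\frac1{2\pi i}\int_\R u\,(\eta-\log\alpha_-)'\,d\lambda=\cA_\R .
\]
As $Q=QP_+$, we also have $\det(I-Q)=\det(I-P_+Q)=\det(I-H_-H_+)$. This proves
\eqref{exact} for compactly supported $\theta$.

In general take $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on
$[-1,1]$. Apply the result to $\chi(\lambda/L)\theta(\lambda)$, which satisfies
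the hypotheses for large $L$, and let $L\to\infty$. The kernels converge to
$\gamma V$ in $L^2(\R^2)$ and their diagonals converge in $L^1$. So the left
side of \eqref{exact} converges. The cut-off versions of $u$ and
$\theta E^{\pm1}$ converge in $W$, and hence so do those of $\log\alpha_\pm$ and
$\rho_\pm$. Together with $\theta\eta'\in L^1$ this gives the convergence of
$\cA_\R$. Finally, on the Fourier side multiplication by
$\rho(\lambda)=\int\hat\rho(t)e^{it\lambda}dt$ has the kernel $\hat\rho(t-t')$, so
\begin{equation}\label{HS}
 \|P_\mp\rho P_\pm\|_2^2=\int_0^\infty t\,|\hat\rho(\mp t)|^2dt
 \le{\rm const}\,\|\rho\|_W^2 .
\end{equation}
Thus $H_-H_+$ converges in trace norm, and \eqref{exact} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We have $\|B_\pm\|_1=O(e^{-\delta x})$. Lemma~\ref{L2} with $b=a-\delta$ gives
\[
 \|H_-H_+-B_-B_+\|_1\le\|B_-\|_1\|Z_+\|+\|Z_-\|\,\|B_+\|_1+\|Z_-\|_2\|Z_+\|_2
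 =O(e^{-ax}).
\]
The range of $B_\pm$ lies in the span of the independent functions
$\varepsilon_j^\pm=c_j^\pm/(\lambda-s_j^\pm)$, and
$B_\mp\varepsilon_k^\pm=\sum_jA^\pm_{jk}\varepsilon_j^\mp$. Hence
$\det(I-B_-B_+)=\det(I-A^+A^-)=\det(I-A)$, and
\[
 \det(I-H_-H_+)=\det(I-A)+O(e^{-ax}).
\]
Since $\det(I-A)\to1$, formula \eqref{det1} follows from \eqref{exact}.
\end{proof}

\section{The second formula for the determinant}\label{s6}

\begin{lemma}\label{L3}
For $\Gamma=\Gamma_{J;K}$,
\begin{equation}\label{ratio}
 e^{\cA_\Gamma-\cA_\R}=\Bigl(\det_{j\in J,\,k\in K}\frac1{s_j^+-s_k^-}\Bigr)^2
 \prod_{j\in J}c_j^+\prod_{k\in K}c_k^- .
\end{equation}
\end{lemma}

\begin{proof}
Put $w_+=\prod_{J}(\lambda-s_j^+)$ and $w_-=\prod_{K}(\lambda-s_k^-)$. The
functions $\alpha_+w_-/w_+$ and $\alpha_-w_-/w_+$ are holomorphic and nonzero to
the left and to the right of $\Gamma$ respectively. They tend to $1$ at
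infinity and have the same jump as $\alpha^\Gamma$. By Liouville's theorem,
\begin{equation}\label{aG}
 \alpha^\Gamma_\pm=\alpha_\pm\,w_-/w_+ .
\end{equation}
With $\Psi=Ew_+/\alpha_-$, formula \eqref{AC2} becomes
\[
 \cA_\Gamma=-\int_\Gamma\nu\,\frac{\Psi'}{\Psi}+\int_\Gamma\nu\,\frac{w_-'}{w_-},
 \qquad
 \cA_\R=-\int_\R\nu\,\frac{\Psi'}{\Psi}+\int_\R\nu\,\frac{w_+'}{w_+}.
\]
By \eqref{alpha}, the exponentials of the second terms are
$\prod_K\alpha_+^\Gamma(s_k^-)$ and $\prod_J\alpha_+(s_j^+)$.

The function $\Psi$ is holomorphic and nonzero at every point swept out when
$\R$ moves to $\Gamma$. So $\log\Psi$ can be continued along with the contour.
We integrate by parts over the bounded arcs on which the contours differ; the
boundary terms cancel. The cycle $\Gamma-\R$ goes clockwise around $s_j^+$ and
counterclockwise around $s_k^-$. Hence, modulo $2\pi i$,
\[
 -\Bigl(\int_\Gamma-\int_\R\Bigr)\nu\,\frac{\Psi'}{\Psi}
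 =-\frac1{2\pi i}\Bigl(\int_\Gamma-\int_\R\Bigr)\frac{\phi'}{\phi}\log\Psi
 =\sum_J\log\Psi(s_j^+)-\sum_K\log\Psi(s_k^-).
\]
Using \eqref{aG}, $\alpha_-=\phi\alpha_+$ and \eqref{cA}, we obtain
\[
 e^{\cA_\Gamma-\cA_\R}
 =\prod_J\frac{Ew_+}{\alpha_+^2\phi}\bigg|_{s_j^+}\;
  \prod_K\frac{\alpha_-^2w_-}{E\phi\,w_+^2}\bigg|_{s_k^-}
 =\prod_Jc_j^+w_+'(s_j^+)\;\prod_K\frac{c_k^-w_-'(s_k^-)}{w_+(s_k^-)^2}.
\]
By Cauchy's determinant formula this is \eqref{ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Expand $\det(I-A^-A^+)$ in principal minors and apply the Cauchy--Binet
formula:
\[
 \det(I-A)=\sum_{|J|=|K|}(-1)^{|J|}
 \det_{j\in J,\,k\in K}A^-_{jk}\;\det_{k\in K,\,j\in J}A^+_{kj}.
\]
By \eqref{cA}, the term labelled by $J,K$ is the right side of \eqref{ratio}.
Thus $e^{\cA_\R}\det(I-A)=\sum e^{\cA_{\Gamma_{J;K}}}$, and \eqref{det1} becomes
\eqref{det2}.
\end{proof}

\section{Examples}\label{s7}

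These examples concern the hypotheses only and are not used in the proofs.

\subsection{Decay of $F$ alone is not sufficient}\label{ex1}

Take $c>a$, a small $\gamma>0$, and
\[
 F(\lambda)=(\lambda^2+c^2)^{-2},\qquad
 g(\lambda)=i(\lambda^2+c^2)^{1/4}\sin\lambda .
\]
Then $g=o(\lambda)$ and $F\to0$ in the strip, $\tr V$ converges absolutely, and
$n_\pm=0$. On the real axis
$|V|^2\le{\rm const}(x)F(\lambda)F(\mu)(1+|\lambda|+|\mu|)$, and
Proposition~\ref{P} applies. Since $u$ is real, $|\alpha_+\alpha_-|=1$ on $\R$. So
$\rho_-=\overline{\rho_+}$, $H_-=H_+^*$ and $\|H_+\|<1$, which gives
\[
 e^{-\cA_\R}\det(I+\gamma V)=\det(I-H_+^*H_+)\le\exp\bigl(-\|H_+\|_2^2\bigr).
\]
Suppose that \eqref{det1} held, even with a remainder $O(e^{-\epsilon x})$ for
some $\epsilon>0$. Writing $\rho_+=e^{ix\lambda}\sigma$ and using \eqref{HS}, we
would get $\int_0^\infty t|\hat\sigma(-t-x)|^2dt=O(e^{-\epsilon x})$. Then
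$\sigma=\theta\phi^{-1}\alpha_+^{-2}e^g$ would be bounded on $\R+iy$ for small
$y>0$. This is impossible, because
$\Re g(t+iy)=-|t|^{1/2}\cos t\,\sinh y+o(1)$ as $|t|\to\infty$.

\subsection{The resolvent and the edge of the strip}\label{ex2}

Take $g=0$ and $\phi=(\lambda^2+a^2)^2/(\lambda^2+c^2)^2$ with $c>a$. Then
\eqref{D} holds and $n_\pm=0$. For $(\kappa_+,\kappa_-)=(1,0)$ the system
\eqref{pq} gives $p=1+O(e^{-2bx})$ and $q=P_-\rho_++O(e^{-3bx})$ for every
$b<a$. The only singularity of $\rho_+$ in the upper half-plane is a double
pole at $ia$, so $q(0)$ is of exact order $xe^{-ax}$. Thus one cannot always
take $b=a$ in \eqref{f}. The remainders in Theorems~\ref{T2} and~\ref{T3} are
still $O(e^{-ax})$.

\end{document}
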